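\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vt}{\vartheta}
\newcommand{\Pred}{\mathcal{P}red(\N)}

\begin{document}

\title{A short proof of the Ray--Knight representation\\ of branching flows with competition}
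\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berestycki, Fittipaldi and Fontbona showed that a L\'evy forest, pruned at a rate depending on its own pruned local times, represents a flow of branching processes with competition. We give a short proof that discretizes neither the forest nor the flow. The population at a fixed height is followed while the marks below it are switched on in order of height. Mecke's formula then gives an exact integral equation, which the flow also satisfies and which has only one solution. The competition mechanism need not be monotone.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Branching processes and flows with competition}

A continuous state branching process (CSBP) with branching mechanism $\psi$ is a Markov process $Y$ on $\R_+$ such that $\E_x(e^{-\lambda Y_r})=e^{-xu_r(\lambda)}$, where $\partial_ru_r=-\psi(u_r)$ and $u_0(\lambda)=\lambda$. As in \cite{BFF}, we {\bf assume throughout} that
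\[
\psi(\lambda)=\alpha\lambda+\tfrac12\sigma^2\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\Pi(\dd z),
\qquad \int_1^\infty\frac{\dd\lambda}{\psi(\lambda)}<\infty,
\]
with $\alpha,\sigma\ge0$ and $\int(z\wedge z^2)\,\Pi(\dd z)<\infty$. Then $Y$ dies out, and for each $r>0$ there is a finite measure $\pi_r$ on $(0,\infty)$ such that
\begin{equation}\label{pi}
u_r(\lambda)=\int(1-e^{-\lambda w})\,\pi_r(\dd w),\qquad \int w\,\pi_r(\dd w)=e^{-\alpha r}\le1 .
\end{equation}

Let $g:\R_+\to\R_+$ be a locally bounded measurable function, the \emph{competition mechanism}, and put $G(z)=\int_0^zg(y)\,\dd y$. Let $W$ be a white noise on $\R_+^2$, and let $\tilde N$ be an independent compensated Poisson measure with intensity $\dd h\,\dd y\,\Pi(\dd z)$. The \emph{flow with competition} is defined, for $a,x\ge0$, by
\begin{equation}\label{flow}
\begin{split}
Z_a(x)=x&-\int_0^a\big(\alpha Z_h(x)+G(Z_h(x))\big)\dd h+\sigma\int_0^a\!\int_0^{Z_{h-}(x)}W(\dd h,\dd y)\\
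&+\int_0^a\!\int_0^{Z_{h-}(x)}\!\!\int_0^\infty z\,\tilde N(\dd h,\dd y,\dd z).
\end{split}
\end{equation}
By Dawson and Li \cite[Theorems 2.3 and 2.5]{DL}, this equation has a pathwise unique nonnegative strong solution for each $x$, and $x\le x'$ implies $Z_\cdot(x)\le Z_\cdot(x')$ a.s. Their hypotheses hold because $\alpha z+G(z)$ is continuous, nondecreasing and zero at $0$. A linear $g$ gives Lambert's logistic branching process \cite{La}.

\subsection{The L\'evy forest and its local times}

Let $X$ be the spectrally positive L\'evy process with Laplace exponent $\psi$, and let $H$ be its continuous height process \cite{LGLJ,DLG}. Write $\mathbf N$ for the excursion measure of $H$ and $H_{s,t}$ for the minimum of $H$ between $s$ and $t$. For $h\ge0$, let $\J_h$ be the set of connected components of $\{t:H_t>h\}$. These intervals code the subtrees above height $h$. We use three classical facts, none of which involves marks or competition.

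\medskip\noindent
{\bf (L1) Local times} \cite[Proposition 1.3.3]{DLG}. There is a jointly measurable field $(L^a_t)$, continuous and nondecreasing in $t$, such that $L^0_t=-\inf_{[0,t]}X$ and, almost surely, $\int_0^\infty L^a_t\,\dd a=t$ for all $t$. With $D_\varepsilon(0)=(0,\varepsilon]$ and $D_\varepsilon(a)=(a-\varepsilon,a]$ for $a>0$, we have for every $t$
\[
\lim_{\varepsilon\to0}\ \sup_{a\in\{0\}\cup[\varepsilon,\infty)}\E\sup_{s\le t}\Big|L^a_s-\frac1\varepsilon\int_0^s\I_{\{H_r\in D_\varepsilon(a)\}}\dd r\Big|=0 .
\]
{\bf (L2) Ray--Knight theorem} \cite[Theorem 1.4.1]{DLG}. Let $T_x=\inf\{t:L^0_t=x\}$, so that $T_x<\infty$ and $H_{T_x}=0$. Then $(L^a_{T_x})_{a\ge0}$ is a $\psi$-CSBP started at $x$.

\medskip\noindent
{\bf (L3) Branching property} \cite[Proposition 3.1]{DLG2}. Fix $h\ge0$. For $J\in\J_h$, let $L^h_J$ be the value of $L^h$ on $J$, and let $H^J$ be the excursion of $H-h$ on $J$. Then $\sum_J\delta_{(L^h_J,H^J)}$ is a Poisson measure with intensity $\dd\ell\otimes\mathbf N$. If $h>0$, it is independent of the process $\tilde H=H\circ\tau$, where
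\begin{equation}\label{timechange}
A_t=\int_0^t\I_{\{H_r\le h\}}\dd r,\qquad \tau_s=\inf\{t:A_t>s\}<\infty .
\end{equation}

We fix a convenient version of $L$. By (L1) and the Borel--Cantelli lemma, there is a sequence $\varepsilon_n\downarrow0$ such that, for each $a$, almost surely
\begin{equation}\label{version}
L^a_t=\lim_n\frac1{\varepsilon_n}\int_0^t\I_{\{H_r\in D_{\varepsilon_n}(a)\}}\dd r\qquad\text{locally uniformly in }t .
\end{equation}
We define $L^a$ by \eqref{version} at the levels where the limit exists locally uniformly, which we call \emph{good}, and set $L^a\equiv0$ at the others. Then $\dd L^a$ is carried by $\{H=a\}$ for every $a$. We write $L^a(K)=\int_K\dd L^a_t$.

Two consequences will be needed. First, $a\mapsto L^a_{T_x}$ agrees almost everywhere with a c\`adl\`ag path that dies out, by (L2) and Fubini's theorem. Hence the events
\begin{equation}\label{OmegaM}
\Omega^M_t=\{L^a_t\le M\text{ for almost every }a\}
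\end{equation}
satisfy $\P(\Omega^M_t)\to1$ and $\P(\Omega^M_{T_x})\to1$ as $M\to\infty$. Second, for $0\le h<c$,
\begin{equation}\label{branching}
\sum_{J\in\J_h:\,L^c(J)>0}\delta_{(L^h_J,\,L^c(J))}\quad\text{is Poisson with intensity }\dd\ell\,\pi_{c-h}(\dd w),
\end{equation}
and is independent of $\tilde H$ if $h>0$. Indeed, by \eqref{version}, $L^c(J)$ is a function of $H^J$ and $c-h$. Its distribution under $\mathbf N$ is identified by taking $h=0$ and comparing (L2) with \eqref{pi}.

\subsection{Pruning at variable rates}

Enumerate the positive rationals as $t_1,t_2,\dots$ Let $J_k(h)$ be the interval of $\J_h$ whose first rational in this list is $t_k$, with $J_k(h)=\emptyset$ if there is none. Take independent Poisson measures $\cP_1,\cP_2,\dots$ on $\R_+^2$ with Lebesgue intensity, independent of $X$. A \emph{mark} is a triple $(J,h,\nu)$ such that, for some $k$, $(h,\nu)$ is an atom of $\cP_k$ and $J=J_k(h)\neq\emptyset$. The marks on the lineage of $t$ form the point measure
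\[
\N_t(\dd h,\dd\nu)=\sum_k\I_{\{t\in J_k(h)\}}\,\cP_k(\dd h,\dd\nu).
\]
Given $X$, the measure $\N_t$ is Poisson on $[0,H_t)\times\R_+$. The measures $\N_s$ and $\N_t$ agree below $H_{s,t}$ and are independent above it. Thus $\N$ is the Poisson snake of \cite{BFF}. The conditional law of $(\N_{s_1},\dots,\N_{s_m})$ given $X$ depends only on the numbers $H_{s_i,s_j}$. Note also that a Lebesgue-null set of heights determined by $X$ almost surely carries no mark. For this reason the choice of a version of $L$ does not affect the pruning.

Let $(\cH_h)_{h\ge0}$ be the usual augmentation of the filtration generated by $X$ and the restrictions of the $\cP_k$ to $[0,h]\times\R_+$. The whole unmarked forest is $\cH_0$-measurable.

\begin{definition}
An \emph{intensity} is a real random field $\vt(t,h)$ that is measurable for the product of the Borel $\sigma$-field in $t$ and the $(\cH_h)$-predictable $\sigma$-field in $(h,\omega)$. It is \emph{consistent} if, for every $h$, $\vt(\cdot,h)$ is constant on each $J\in\J_h$.
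\end{definition}

This class contains the adapted intensity processes of \cite{BFF}, taken in their predictable versions (see the Appendix). For an intensity $\vt$, we define the active marks on the lineage of $t$, the indicator of survival up to height $h$, and the pruned local times by
\[
m^\vt_t(\dd h)=\int_\nu\I_{\{\nu\le\vt(t,h)\}}\N_t(\dd h,\dd\nu),\qquad
\chi^\vt_t(h)=\I_{\{m^\vt_t([0,h))=0\}},\qquad
L^a_t(m^\vt)=\int_0^t\chi^\vt_s(a)\,\dd L^a_s .
\]
Since $\dd L^a$ is carried by $\{H=a\}$, the last integrand may also be written $\I_{\{m^\vt_s=0\}}$. Finally, set
\[
F\vt(t,h)=g\big(L^h_t(m^\vt)\big).
\]
The field $\chi^\vt$ is adapted and left-continuous in $h$, and $L^h$ is constant on each $J\in\J_h$. Hence $F\vt$ is always a consistent intensity.

\subsection{Main results}

Let $\mu$ be the measure $\P(\dd\omega)\,\dd t\,\I_{\{h<H_t\}}\dd h$.

\begin{theorem}\label{thm1}
Let $g:\R_+\to\R_+$ be locally Lipschitz. There is an intensity $\vt^*$ such that, almost surely, $F\vt^*(t,h)=\vt^*(t,h)$ for all $(t,h)$. Any intensity $\vt$ with $F\vt=\vt$ $\mu$-a.e.\ equals $\vt^*$ $\mu$-a.e. If $\vt$ is also consistent, then $m^\vt$ and $m^{\vt^*}$ are indistinguishable.
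\end{theorem}

\begin{theorem}\label{thm2}
Let $g:\R_+\to\R_+$ be locally Lipschitz. Then $(L^a_{T_x}(m^{\vt^*}):a\ge0,\,x\ge0)$ and $(Z_a(x):a\ge0,\,x\ge0)$ have the same law, that is, the same finite-dimensional distributions.
\end{theorem}

We check in the Appendix that $F$ preserves the class of adapted intensity processes of \cite{BFF}, and that $\vt^*$ belongs to it. The fixed point built in \cite{BFF} is a pointwise limit of iterates of $F$, so it is consistent and defines the same pruning as ours. We therefore recover Theorems 1.2 and 1.3 of \cite{BFF}, without their assumption that $g$ is nondecreasing.

\subsection{Organization of the paper}

In Section \ref{sec:flow} we derive an integral equation for the increments of the flow. Theorem \ref{thm1} is proved in Section \ref{sec:pruning}. In Section \ref{sec:RK} we deduce Theorem \ref{thm2} from two propositions: the pruned local times satisfy the same equation, and the equation determines the law. These are proved in Sections \ref{sec:forest} and \ref{sec:unique}.

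\subsection{Discussion of related results}

The model and the theorems are due to Berestycki, Fittipaldi and Fontbona \cite{BFF}. They prove Theorem \ref{thm2} by building grid approximations of both the flow and the pruned forest. They match the laws of the two approximations by a double induction, based on the constant-rate pruning theorem of Abraham, Delmas and Voisin \cite{ADV}. They then prove that each approximation converges, which on the forest side needs quantitative estimates on local times. None of these steps is used here. Our main new ingredient is the interpolation in Section \ref{sec:interp}, which treats the variable rate exactly.

Two ideas are kept from \cite{BFF}, and both are proved in full below. Estimate \eqref{contraction} is their Gronwall estimate; we use it for a Picard iteration in place of their monotone scheme. Lemma \ref{lem:branch} is a form of their observation that pruning below a level preserves the Poisson structure above it. Fixed-point constructions of competing populations appear earlier in the work of Evans and Perkins \cite{EP}.

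Section \ref{sec:unique} follows the resolvent method of Stroock and Varadhan \cite{SV}, which was applied to branching diffusions in \cite{ABBP}. Working with a norm on second derivatives that the semigroup preserves is an idea of Ethier \cite{Et}. The passage from marginals to finite-dimensional laws is the usual one \cite[Section 4.4]{EK}.

Another representation of \eqref{flow} uses a height process with a local-time drift. It was obtained in \cite{LePW,BP} without jumps, and by Li, Pardoux and Wakolbinger \cite{LPW} with jumps. The latter allows more general drifts and supercritical mechanisms, but requires $\sigma>0$ and does not concern the pruned forest. In the absence of competition, Li, Li and Zhang \cite{LLZ} construct the noise in \eqref{flow} from $X$ itself.

\section{An integral equation for the flow}\label{sec:flow}

Fix $0=x_0<x_1<\dots<x_d$. For $v,\lambda\in\R_+^d$, write $\bar v^i=v^1+\dots+v^i$, with $\bar v^0=0$, and
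\[
b_i(v)=G(\bar v^i)-G(\bar v^{i-1}),\qquad u_r(\lambda)=(u_r(\lambda_1),\dots,u_r(\lambda_d)).
\]
We first work under the following condition, which is removed in Section \ref{sec:RK}:
\[
\text{{\bf (B)}}\qquad g:\R_+\to\R_+\text{ is Lipschitz and has compact support.}
\]
Under (B), the function $b$ is bounded, its derivatives are bounded and Lipschitz, and $0\le b_i(v)\le\|g\|_\infty v^i$.

\begin{definition}
A measurable $\R_+^d$-valued process $V$ \emph{solves \eqref{E}} if $V_0=(x_i-x_{i-1})_{i\le d}$ and
\begin{equation}\label{E}\tag{E}
\E\big[\xi e^{-\lambda\cdot V_c}\big]=\E\big[\xi e^{-u_{c-a}(\lambda)\cdot V_a}\big]
+\int_a^c\E\big[\xi\;u_{c-h}(\lambda)\cdot b(V_h)\;e^{-u_{c-h}(\lambda)\cdot V_h}\big]\dd h
\end{equation}
for all $0\le a<c$, all $\lambda\in\R_+^d$ and all bounded $\sigma(V_r:r\le a)$-measurable $\xi\ge0$.
\end{definition}

\begin{proposition}\label{prop:flow}
Under {\rm(B)}, the process $V^i_a=Z_a(x_i)-Z_a(x_{i-1})$, $1\le i\le d$, solves \eqref{E}.
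\end{proposition}

\begin{proof}
We have $Z(0)\equiv0$, and $V$ is nonnegative by comparison. Its coordinates are driven by the noise in the disjoint strips $(Z_{h-}(x_{i-1}),Z_{h-}(x_i)]$, which have widths $V^i_{h-}$. Put $\theta(h)=u_{c-h}(\lambda)$, so that $\theta_i'=\psi(\theta_i)$. By It\^o's formula, the drift of $e^{-\theta(h)\cdot V_h}$ is
\[
e^{-\theta\cdot V_h}\sum_i\big(-\theta_i'V^i_h+\psi(\theta_i)V^i_h+\theta_ib_i(V_h)\big)=\theta\cdot b(V_h)\,e^{-\theta\cdot V_h}.
\]
The remaining local martingale is bounded on $[0,c]$, hence is a martingale. This gives \eqref{E}.
\end{proof}

\section{The competitive pruning}\label{sec:pruning}

In this section $g$ is locally Lipschitz. Fix $M$, let $\kappa$ be a Lipschitz constant of $g$ on $[0,M]$, and recall \eqref{OmegaM}. For an intensity $\vt$, set
\[
\|\vt\|_t=\E\Big[\I_{\Omega^M_t}\int_0^{H_t}|\vt(t,h)|\,\dd h\Big].
\]

\begin{lemma}\label{lem:contraction}
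Let $\vt$ and $\vt'$ be intensities.
\begin{itemize}
\item[i)] For every $t\ge0$,
\begin{equation}\label{contraction}
\|F\vt-F\vt'\|_t\le\kappa\int_0^t\big(1\wedge\|\vt-\vt'\|_s\big)\,\dd s .
\end{equation}
\item[ii)] If $\vt$ and $\vt'$ are consistent and equal $\mu$-a.e., then almost surely $m^\vt_t=m^{\vt'}_t$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Count the atoms $(h,\nu)$ of $\N_s$ with $\nu$ between $\vt(s,h)$ and $\vt'(s,h)$. Since $\Omega^M_s\in\cH_0$, the compensation formula for the $\cP_k$ gives
\begin{equation}\label{differ}
\P\big(\Omega^M_s\cap\{m^\vt_s\ne m^{\vt'}_s\}\big)\le1\wedge\|\vt-\vt'\|_s .
\end{equation}
On $\Omega^M_t$, the identity $\int L^h_s\,\dd h=s$ yields
\[
\int_0^\infty|F\vt-F\vt'|(t,h)\,\dd h\le\kappa\int_0^\infty\!\!\int_0^t\I_{\{m^\vt_s\ne m^{\vt'}_s\}}\dd L^h_s\,\dd h=\kappa\int_0^t\I_{\{m^\vt_s\ne m^{\vt'}_s\}}\dd s .
\]
As $\Omega^M_t\subset\Omega^M_s$ for $s\le t$, taking expectations proves i).

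In case ii), letting $M\to\infty$ in \eqref{differ} shows that $m^\vt_s=m^{\vt'}_s$ a.s.\ for almost every $s$. So this holds a.s.\ on a countable dense set of times. The interval $J$ of any mark contains such a time. By consistency, whether the mark is active does not depend on the time chosen in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Define
\begin{equation}\label{picard}
\vt_0=0,\qquad\vt_{n+1}=F\vt_n,\qquad\vt_\infty=\limsup_n\vt_n,\qquad\vt^*=F\vt_\infty .
\end{equation}
These are consistent intensities, bounded at $(t,h)$ by the maximum of $g$ on $[0,L^h_t]$. By \eqref{contraction} and induction, $\|\vt_{n+1}-\vt_n\|_t\le(\kappa t)^n/n!$ for $n\ge1$. Hence $\|\vt_\infty-\vt_n\|_t\to0$, and \eqref{contraction} gives $\|\vt^*-\vt_{n+1}\|_t\to0$. Since $M$ is arbitrary, $\vt^*=\vt_\infty$ $\mu$-a.e. By Lemma \ref{lem:contraction} ii), the two intensities activate the same marks. So $F\vt^*=F\vt_\infty=\vt^*$ for all $(t,h)$, almost surely.

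If $F\vt=\vt$ $\mu$-a.e., then \eqref{contraction} and Gronwall's lemma give $\|\vt-\vt^*\|_t=0$ for almost every $t$ and every $M$. The last assertion follows from Lemma \ref{lem:contraction} ii).
\end{proof}

From now on we write $\chi=\chi^{\vt^*}$ and $\Lambda^a_t=L^a_t(m^{\vt^*})$, so that $\vt^*(t,h)=g(\Lambda^h_t)$. Both $\chi_t(h)$ and $\Lambda^h_t$ are constant for $t$ in an interval $J\in\J_h$. We denote their values by $\chi_J(h)$ and $\Lambda^h_J$.

\begin{remark}\label{rem:local}
Suppose that two mechanisms agree on $[0,M]$. Then, almost surely on $\Omega^M_{T_x}$, they give the same $\Lambda^a_t$ for all $a$ and all $t\le T_x$. Indeed, on this event the set $\{h:L^h_{T_x}>M\}$ is null and carries no mark. At all other heights the two sequences \eqref{picard} agree for $t\le T_x$, by induction.
\end{remark}

\section{The Ray--Knight representation}\label{sec:RK}

Put $K_i=(T_{x_{i-1}},T_{x_i}]$. The next two results are proved in Sections \ref{sec:forest} and \ref{sec:unique}.

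\begin{proposition}\label{prop:forest}
Under {\rm(B)}, the process $V^i_a=\Lambda^a_{T_{x_i}}-\Lambda^a_{T_{x_{i-1}}}$, $1\le i\le d$, solves \eqref{E}.
\end{proposition}

\begin{proposition}\label{prop:unique}
Under {\rm(B)}, any two solutions of \eqref{E} have the same finite-dimensional distributions.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
Both fields vanish at $x=0$, and $x_1,\dots,x_d$ are arbitrary. So under (B) the theorem follows from Propositions \ref{prop:flow}, \ref{prop:forest} and \ref{prop:unique}.

In general, choose $g_M$ satisfying (B) and equal to $g$ on $[0,M]$, and fix $c>0$. By Remark \ref{rem:local}, replacing $g$ by $g_M$ does not change $(\Lambda^a_{T_{x_i}})_{a\le c,\,i\le d}$ on $\Omega^M_{T_{x_d}}$. Each $Z(x_i)$ solves the equation for $g_M$ until $Z(x_d)$ first exceeds $M$. By pathwise uniqueness, the replacement does not change $(Z_a(x_i))_{a\le c,\,i\le d}$ on $\{\sup_{a\le c}Z_a(x_d)\le M\}$. The probabilities of both events tend to $1$ as $M\to\infty$.
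\end{proof}

\section{The integral equation on the pruned forest}\label{sec:forest}

In this section (B) holds and $V$ is the process of Proposition \ref{prop:forest}.

\subsection{Subtrees above a fixed level}

\begin{lemma}\label{lem:branch}
Fix $0\le h<c$. There is a $\sigma$-field $\cE_h$ for which $V_r$ is measurable for all $r\le h$, and given which the point measures
\[
\Xi^i=\sum_{J\in\J_h:\ J\subset K_i,\ L^c(J)>0}\chi_J(h)\,\delta_{(\Lambda^h_J,\,L^c(J))},\qquad1\le i\le d,
\]
are independent and Poisson, with intensities $\I_{\{\bar V^{i-1}_h<y\le\bar V^i_h\}}\,\dd y\,\pi_{c-h}(\dd w)$.
\end{lemma}

\begin{proof}
For $h=0$ this is \eqref{branching}, with $\cE_0$ trivial. Let $h>0$, and recall $A$, $\tau$ and $\tilde H$ from \eqref{timechange}. Put $\tilde\N=\N\circ\tau$, and let $\cE_h$ be the completed $\sigma$-field generated by $(\tilde H,\tilde\N)$.

\smallskip\noindent\emph{Step 1: the measure \eqref{branching} is independent of $\cE_h$.}
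We have $\tilde H\le h$, and $H\ge h$ on $[t,\tau_{A_t}]$ whenever this interval is not a point. Therefore
\begin{equation}\label{collapse}
H_t\wedge h=\tilde H_{A_t},\qquad\N_t|_{[0,h)\times\R_+}=\tilde\N_{A_t},\qquad H_{\tau_s,\tau_{s'}}=\min_{[s,s']}\tilde H\quad(s\le s').
\end{equation}
By the last identity, the conditional law of $\tilde\N$ given $X$ depends only on $\tilde H$. The measure \eqref{branching} is a function of $X$ and is independent of $\tilde H$. It is thus independent of $\cE_h$.

\smallskip\noindent\emph{Step 2: the pruning below $h$ is determined by $\cE_h$.}
Let $\tilde L$ be obtained from $\tilde H$ by the limit \eqref{version}. A change of variables gives $L^r_t=\tilde L^r_{A_t}$ for $r\le h$. Suppose that an intensity satisfies $\vt(t,r)=\tilde\vt(A_t,r)$ for $r\le h$, where $\tilde\vt$ is a jointly measurable field that is $\cE_h$-measurable in $\omega$. By \eqref{collapse}, for $r\le h$,
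\[
\chi^\vt_t(r)=\tilde\chi_{A_t}(r),\qquad L^r_t(m^\vt)=\tilde\Lambda^r_{A_t},\qquad\text{with }\ \tilde\Lambda^r_s=\int_0^s\tilde\chi_{s'}(r)\,\dd\tilde L^r_{s'},
\]
where $\tilde\chi$ is the survival indicator computed from $\tilde\N$ and $\tilde\vt$. So the property passes from $\vt$ to $F\vt$. It holds for $\vt=0$ and is preserved by $\limsup$, so by \eqref{picard} it holds for $\vt^*$. From now on $\tilde\chi$ and $\tilde\Lambda$ refer to $\vt^*$.

Since $A_{T_x}=\inf\{s:\tilde L^0_s\ge x\}$, the intervals $\tilde K_i=(A_{T_{x_{i-1}}},A_{T_{x_i}}]$ are $\cE_h$-measurable. Hence so is $V^i_r=\int_{\tilde K_i}\dd\tilde\Lambda^r$ for $r\le h$.

\smallskip\noindent\emph{Step 3: restriction and mapping.}
The function $A$ maps each $J\in\J_h$ to a single point $s_J$, and $\tilde L^h_{s_J}=L^h_J$. The values that $\tilde L^h$ takes more than once form a countable set determined by $\cE_h$. By Step 1, the atoms of \eqref{branching} a.s.\ avoid this set. So $s_J$ is the image of $L^h_J$ under the inverse of $\tilde L^h$. Given $\cE_h$, the points $(s_J,L^c(J))$ with $L^c(J)>0$ are therefore Poisson with intensity $\dd\tilde L^h_s\,\pi_{c-h}(\dd w)$.

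Since $H_{T_x}=0$, the function $A$ is strictly increasing near each $T_x$. Hence $J\subset K_i$ if and only if $s_J\in\tilde K_i$. Keeping the points with $s_J\in\tilde K_i$ and $\tilde\chi_{s_J}(h)=1$ gives independent Poisson measures with intensities $\I_{\tilde K_i}(s)\,\dd\tilde\Lambda^h_s\,\pi_{c-h}(\dd w)$. Finally, the continuous nondecreasing map $s\mapsto\tilde\Lambda^h_s$ sends $s_J$ to $\Lambda^h_J$. It also sends $\I_{\tilde K_i}\dd\tilde\Lambda^h$ to Lebesgue measure on $(\bar V^{i-1}_h,\bar V^i_h]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:forest}}\label{sec:interp}

Fix $a$, $c$, $\lambda$ and $\xi$ as in \eqref{E}. For $0\le h\le c$, consider the population at height $c$ when only the marks below $h$ are used:
\[
U^i_h=\int_{K_i}\chi_t(h)\,\dd L^c_t,\qquad1\le i\le d .
\]
The process $U$ is left-continuous and $(\cH_h)$-adapted, and $U_c=V_c$. For an interval $J$, put $w_J=(L^c(J\cap K_i))_{i\le d}$. Each $J\in\J_h$ meets at most one $K_i$, and $U_h=\sum_{J\in\J_h}\chi_J(h)\,w_J$ for $h<c$. Thus $U^i_h=\int w\,\Xi^i(\dd y,\dd w)$. Lemma \ref{lem:branch} and \eqref{pi} give
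\begin{equation}\label{laplaceU}
\E\big[e^{-\lambda\cdot U_h}\,\big|\,\cE_h\big]=e^{-u_{c-h}(\lambda)\cdot V_h}.
\end{equation}

We next write $U$ as the sum of its jumps. Let $c'<c$. By uniform continuity of $H$ on $[0,T_{x_d}]$, the intervals $J\in\J_h$ with $h\le c'$ and $w_J\ne0$ have lengths bounded away from zero. They therefore involve only finitely many of the $\cP_k$. So only finitely many marks $(J,h,\nu)$ satisfy $h\le c'$, $\nu\le\|g\|_\infty$ and $w_J\neq0$, and their heights are a.s.\ distinct. On $[0,c']$ the process $U$ changes only at these heights. Such a mark subtracts $w_J$ from $U$ exactly when $\chi_J(h)=1$ and $\nu\le g(\Lambda^h_J)$. Summing the jumps and letting $c'\uparrow c$, we get
\[
e^{-\lambda\cdot V_c}-e^{-\lambda\cdot U_a}=\sum_{\text{marks }(J,h,\nu):\ a\le h<c}\chi_J(h)\,\I_{\{\nu\le g(\Lambda^h_J)\}}\,(1-e^{-\lambda\cdot w_J})\,e^{-\lambda\cdot(U_h-w_J)} .
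\]
With $J=J_k(h)$, the summand is nonnegative and predictable in $h$. Also, $\xi$ is $\cH_a$-measurable. The compensation formula for the $\cP_k$ therefore yields
\begin{equation}\label{compensated}
\E\big[\xi e^{-\lambda\cdot V_c}\big]-\E\big[\xi e^{-\lambda\cdot U_a}\big]=\int_a^c\E[\xi S_h]\,\dd h,
\end{equation}
where
\[
S_h=\sum_{J\in\J_h}\chi_J(h)\,g(\Lambda^h_J)\,(1-e^{-\lambda\cdot w_J})\,e^{-\lambda\cdot(U_h-w_J)}.
\]

For fixed $h$, this is a sum over the atoms of $\Xi^1,\dots,\Xi^d$, and $U_h-w_J$ is the population produced by the other atoms. Mecke's formula \cite[Theorem 4.1]{LP} states that a Poisson measure $\Xi$ with intensity $\gamma$ satisfies $\E\int\phi(z,\Xi-\delta_z)\,\Xi(\dd z)=\int\E\,\phi(z,\Xi)\,\gamma(\dd z)$ for $\phi\ge0$. Applying it conditionally on $\cE_h$, and using \eqref{laplaceU}, we obtain
\begin{align*}
\E[S_h\,|\,\cE_h]&=\sum_{i=1}^d\int_{\bar V^{i-1}_h}^{\bar V^i_h}g(y)\,\dd y\int(1-e^{-\lambda_iw})\,\pi_{c-h}(\dd w)\ \E\big[e^{-\lambda\cdot U_h}\,\big|\,\cE_h\big]\\
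&=u_{c-h}(\lambda)\cdot b(V_h)\ e^{-u_{c-h}(\lambda)\cdot V_h}.
\end{align*}
The variable $\xi$ is $\cE_h$-measurable for every $h\ge a$. Inserting the last identity, and \eqref{laplaceU} for $h=a$, into \eqref{compensated} gives \eqref{E}. Finally, $V_0=(x_i-x_{i-1})_{i\le d}$ because $\Lambda^0=L^0$. \qed

\section{Uniqueness for the integral equation}\label{sec:unique}

\subsection{Two estimates}

Let $\cC$ be the space of $C^1$ functions $f$ on $\R_+^d$ for which
\[
\|f\|=\|f\|_\infty+\max_i\|\partial_if\|_\infty+\max_i\mathrm{Lip}(\partial_if)
\]
is finite, Lipschitz constants being taken for the $\ell^1$ distance. Put $e_\lambda(v)=e^{-\lambda\cdot v}$ and $Bf=-b\cdot\nabla f$.

Let $(Q_r)$ be the semigroup of $d$ independent $\psi$-CSBPs, so that $Q_re_\lambda=e_{u_r(\lambda)}$. Let $R_q=\int_0^\infty e^{-qr}Q_r\,\dd r$ be its resolvent. By \eqref{pi}, $Q_rf(v)=\E f(N_1(v^1),\dots,N_d(v^d))$ for $r>0$, where the $N_i$ are independent compound Poisson processes with L\'evy measure $\pi_r$. With $\mathbf e_i$ the $i$-th unit vector, it follows that for bounded $f$
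\begin{equation}\label{gradient}
\partial_iQ_rf=Q_r\Delta_if,\qquad\text{where }\ \Delta_if(v)=\int\big(f(v+w\mathbf e_i)-f(v)\big)\,\pi_r(\dd w).
\end{equation}
In particular $\partial_j\partial_iQ_rf=Q_r\Delta_j\Delta_if$. Since $\int w\,\pi_r(\dd w)\le1$, we have $|\Delta_if|\le\|\partial_if\|_\infty$ and $|\Delta_j\Delta_if|\le\mathrm{Lip}(\partial_if)$. Hence
\begin{equation}\label{resolvent}
\|Q_rf\|\le\|f\|,\qquad\|R_qf\|\le\|f\|/q\qquad(f\in\cC).
\end{equation}

For $0<\delta\le(1+\|g\|_\infty)^{-1}$, the map $\Theta_\delta(v)=v-\delta b(v)$ sends $\R_+^d$ into itself. Each $b_i$ belongs to $\cC$. The chain rule and Taylor's formula therefore give a constant $C$, depending only on $g$ and $d$, such that
\begin{equation}\label{euler}
\|\phi\circ\Theta_\delta\|\le(1+C\delta)\|\phi\|,\qquad\|\phi+\delta B\phi-\phi\circ\Theta_\delta\|_\infty\le C\delta^2\|\phi\|\qquad(\phi\in\cC).
\end{equation}

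\subsection{Proof of Proposition \ref{prop:unique}}

Let $V$ and $V'$ solve \eqref{E}. They start from the same point. Assume inductively that they have the same joint law at times $0=a_1<\dots<a_k=a$. Let $\xi$ and $\xi'$ be the same bounded nonnegative function of the values of $V$ and $V'$ at these times. Define signed measures $\eta_t$ by
\[
\eta_t(f)=\E[\xi f(V_{a+t})]-\E[\xi'f(V'_{a+t})].
\]
It suffices to show that $\eta_t=0$ for all $t$. Subtract the two equations \eqref{E}. The terms at time $a$ cancel, and we are left with
\begin{equation}\label{homogeneous}
\eta_t(e_\lambda)=\int_0^t\eta_s(BQ_{t-s}e_\lambda)\,\dd s .
\end{equation}
Fix $q>C$, and let $\eta=\int_0^\infty e^{-qt}\eta_t\,\dd t$. This is a finite signed measure; denote its total variation by $|\eta|$. Taking Laplace transforms in \eqref{homogeneous} gives, for $f=e_\lambda$,
\begin{equation}\label{fixed}
\eta(f)=\eta(BR_qf).
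\end{equation}

This identity extends to all $f\in\cC$. By \eqref{gradient} and dominated convergence, it is preserved under pointwise limits of functions that are uniformly bounded and have uniformly bounded gradients. A compactly supported $f\in\cC$ is a $C^1$ function of $(e^{-v^1},\dots,e^{-v^d})\in[0,1]^d$. By polynomial approximation in $C^1([0,1]^d)$, it is such a limit of linear combinations of the $e_\lambda$. A general $f\in\cC$ is then reached by smooth cutoffs.

Now let $f\in\cC$ with $\|f\|\le1$, and set $\phi=R_{q+1/\delta}f$. By \eqref{resolvent}, $\|\phi\|\le\delta/(1+q\delta)$. The resolvent identity reads $\phi=R_q(f-\phi/\delta)$. So \eqref{fixed}, applied to $f-\phi/\delta$, gives
\[
\delta\,\eta(f)=\eta(\phi+\delta B\phi).
\]
Put $\|\eta\|_*=\sup\{|\eta(f)|:\|f\|\le1\}$, which is at most $|\eta|$. From \eqref{euler} we deduce that
\[
\|\eta\|_*\le\frac{(1+C\delta)\|\eta\|_*+C\delta^2|\eta|}{1+q\delta},\qquad\text{that is,}\qquad(q-C)\|\eta\|_*\le C\delta|\eta| .
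\]
Letting $\delta\to0$ gives $\eta=0$.

Thus the Laplace transform of $t\mapsto\eta_t(e_\lambda)$ vanishes on $(C,\infty)$. This function is continuous by \eqref{homogeneous}, so it vanishes identically. Since $\lambda$ is arbitrary, $\eta_t=0$ for all $t$. \qed

\appendix
\section{Appendix: adaptedness in exploration time}

The proofs above use predictability in height only. Here we check that $\vt^*$ also has the adaptedness required in \cite{BFF}. In this appendix $g$ need only be locally bounded and measurable.

Let $(\mathcal G^{(t)}_h)_{h\ge0}$ be the usual augmentation of the filtration generated by $(X_s)_{s\le t}$ and the restrictions of $(\N_s)_{s\le t}$ to $[0,h]\times\R_+$. Call a field $\beta$ \emph{basic} if it is jointly continuous and each $\beta(t,h)$ is $\mathcal G^{(t)}_h$-measurable. The basic fields generate a $\sigma$-field $\Pred$. Since $\mathcal G^{(t)}_h\subset\cH_h$, every $\Pred$-measurable field is an intensity.

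An \emph{adapted intensity process} in the sense of \cite{BFF} is a field with three properties. It has a $\Pred$-measurable version. It is a.s.\ locally integrable in $h$ for each $t$. For each $s,t$, its values at $s$ and $t$ a.s.\ agree for almost every $h\le H_{s,t}$. Any field $F\vt$ has the last two properties, by \eqref{OmegaM} and consistency.

For the first property, call a field \emph{admissible} if, almost surely, it agrees with a $\Pred$-measurable field for all $t$ and all good levels $h$. Each fixed level is a.s.\ good, so that field is a version of it. Almost surely every mark lies at a good level, so the two fields also activate the same marks. Admissibility is preserved by $\limsup$. In view of \eqref{picard}, the next lemma shows both that $F$ preserves adapted intensity processes and that $\vt^*$ is one.

\begin{lemma}
If $\vt$ is $\Pred$-measurable, then $F\vt$ is admissible.
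\end{lemma}

\begin{proof}
For $j\ge1$ and bounded $\beta$, put
\[
\Gamma_j\beta(t,h)=\int(h\wedge H_t-r-1/j)_+\,(j-\nu)_+\,\beta(t,r,\nu)\,\N_t(\dd r,\dd\nu).
\]
Locally in $t$, this is a sum over a fixed finite set of atoms. So $\Gamma_j\beta$ is basic when $\beta$ is the product of a basic field and a continuous function of $\nu$. By the monotone class theorem, $\Gamma_j\beta$ is $\Pred$-measurable for $\beta=\I_{\{\nu\le\vt(t,r)\}}$. For this $\beta$, we have $\chi^\vt_t(h)=1$ exactly when $\Gamma_j\beta(t,h)=0$ for all $j$. Hence $\chi^\vt$ is $\Pred$-measurable.

The map $\beta\mapsto\int_0^t\beta(s,h)\,\dd s$ preserves basic fields, and therefore preserves bounded $\Pred$-measurable fields. If $\beta$ is bounded and basic, then at good levels
\[
\int_0^t\beta(s,h)\,\dd L^h_s=\lim_n\frac1{\varepsilon_n}\int_0^t\beta(s,h)\,\I_{\{H_s\in D_{\varepsilon_n}(h)\}}\dd s ,
\]
so the left side is admissible. By the monotone class theorem, the same is true for every bounded $\Pred$-measurable $\beta$. Taking $\beta=\chi^\vt$ and composing with $g$ completes the proof.
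\end{proof}

\begin{thebibliography}{99}

\bibitem{ADV} R. Abraham, J.-F. Delmas and G. Voisin. Pruning a L\'evy continuum random tree. \emph{Electron. J. Probab.} 15 (2010), 1429--1473.

\bibitem{ABBP} S. R. Athreya, M. T. Barlow, R. F. Bass and E. A. Perkins. Degenerate stochastic differential equations and super-Markov chains. \emph{Probab. Theory Related Fields} 123 (2002), 484--520.

\bibitem{BP} M. Ba and E. Pardoux. Branching processes with interaction and a generalized Ray--Knight theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1290--1313.

\bibitem{BFF} J. Berestycki, M. C. Fittipaldi and J. Fontbona. Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees. \emph{Probab. Theory Related Fields} 172 (2018), 725--788. Theorem numbers refer to arXiv:1506.00046.

\bibitem{DL} D. A. Dawson and Z. Li. Stochastic equations, flows and measure-valued processes. \emph{Ann. Probab.} 40 (2012), 813--857.

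\bibitem{DLG} T. Duquesne and J.-F. Le Gall. \emph{Random trees, L\'evy processes and spatial branching processes.} Ast\'erisque 281 (2002).

\bibitem{DLG2} T. Duquesne and J.-F. Le Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields} 131 (2005), 553--603.

\bibitem{Et} S. N. Ethier. A class of degenerate diffusion processes occurring in population genetics. \emph{Comm. Pure Appl. Math.} 29 (1976), 483--493.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.

\bibitem{EP} S. N. Evans and E. A. Perkins. Collision local times, historical stochastic calculus, and competing superprocesses. \emph{Electron. J. Probab.} 3 (1998), no.\ 5, 1--120.

\bibitem{La} A. Lambert. The branching process with logistic growth. \emph{Ann. Appl. Probab.} 15 (2005), 1506--1535.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process.} Cambridge University Press, 2017.

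\bibitem{LePW} V. Le, E. Pardoux and A. Wakolbinger. ``Trees under attack'': a Ray--Knight representation of Feller's branching diffusion with logistic growth. \emph{Probab. Theory Related Fields} 155 (2013), 583--619.

\bibitem{LGLJ} J.-F. Le Gall and Y. Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

\bibitem{LLZ} P.-S. Li, Z. Li and W. Zhang. Stochastic integral representations for the Ray--Knight theorem of the L\'evy forest. arXiv:2512.06884 (2025).

\bibitem{LPW} Z. Li, E. Pardoux and A. Wakolbinger. The height process of a continuous-state branching process with interaction. \emph{J. Theoret. Probab.} 35 (2022), 142--185.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes.} Springer, 1979.

\end{thebibliography}

\end{document}
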